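\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{claim}{Claim}

\newcommand{\ind}{\downarrow}
\newcommand{\nind}{\not\downarrow}
\newcommand{\eqL}{\equiv^{L}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\B}[1]{(\mathbf{B}_{#1})}

\begin{document}
\title{Local character and independence in homogeneous models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C45}
\keywords{simple theories, dividing, homogeneous models, nonelementary classes}

\begin{abstract}
Buechler and Lessmann proved that dividing in a strongly homogeneous
structure is symmetric and transitive, and satisfies type amalgamation,
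under three assumptions: bounded dividing, finite character and free
extension. Here the only assumption is that dividing has local
character. It is shown that over every sufficiently saturated set all
types have nondividing extensions, and that symmetry, transitivity,
finite character and type amalgamation hold there for tuples of any
length. Over an arbitrary set the same properties hold for the types
that have nondividing extensions. This restriction is necessary: in one
structure with local character, symmetry, transitivity and type
amalgamation all fail over the empty set. Finite character is also
removed from the hypotheses of the original theorem on sequences of
bounded length.
\end{abstract}

\maketitle

A first-order theory is simple when dividing has local character, that
is, when every type is free over a small part of its domain. The notion
is due to Shelah \cite{Sh}. By the work of Kim \cite{Ki} and of Kim and
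Pillay \cite{KP}, this one condition makes dividing a symmetric and
transitive notion of independence, with free extensions and with an
amalgamation theorem for types. Compactness is used throughout their
proofs. This paper determines how much of the conclusion survives when
the saturated model is replaced by a structure that is merely
homogeneous.

Buechler and Lessmann \cite{BL} carried the theory to homogeneous
structures by taking two consequences of compactness as axioms. Their
$\kappa$-simple structures satisfy a Bounded Dividing Property, which is
a form of local character, and in addition Finite Character and the Free
Extension Property over every set. From these they obtain symmetry,
transitivity, and type amalgamation for sequences of length $<\kappa$.
Finite Character is assumed because the construction of Morley sequences
seems otherwise to need partition properties that may be independent of
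set theory. Free extension is a serious restriction. It fails in some
stable homogeneous structures \cite[\S6.1]{BL}.

Our main result, Theorem~\ref{thm:main}, assumes local character and
nothing else. Call a type \emph{extendible} if it has a nondividing
extension to every set. We prove that all types over a sufficiently
saturated set are extendible, and that extendible types over any set
satisfy symmetry, transitivity, finite character, extension and type
amalgamation, with no bound on the lengths of the tuples. One would like
to have symmetry, transitivity and amalgamation for all types over all
sets. Section~\ref{sec:tree} shows that each of the three can fail.

Local character as used here concerns a type over its whole domain,
whereas the Bounded Dividing Property tests only $<\kappa$ parameters at
a time. Theorem~\ref{thm:short} deals with the weaker hypothesis. It
removes Finite Character from the results of \cite{BL} on sequences of
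length $<\kappa$, for regular $\kappa$. When $\kappa=\aleph_0$ it also
reduces free extension to a condition on the types involved.
Section~\ref{sec:colors} shows that the hypotheses of \cite{BL} do not
suffice for amalgamation over large sets, even saturated ones.

The closest earlier results assume either compactness or stability.
Ben-Yaacov \cite{BY1} developed simplicity from local character in
compact abstract theories, where extension may also fail. The term
``extendible'', and the idea of confining part of the theory to such
types, are his. Under the further hypothesis of thickness the
first-order picture is recovered in full; see \cite{BY2} and
\cite{Ka2}. Hyttinen and Shelah \cite{HS} constructed an independence
relation over suitably saturated models of any stable homogeneous
structure. In more general categories, Kamsma \cite{Ka1} and Grossberg
and Mazari-Armida \cite{GM} study the consequences of having a simple
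independence relation, but take the relation as given. To my knowledge,
such a relation has not previously been obtained from local character in
the absence of both compactness and stability.

The method is to replace Morley sequences by indiscernible sequences
that are free from every set over which they remain indiscernible. Any
indiscernible sequence has this property over some larger base, and that
fact does the work of compactness. Lemma~\ref{lem:kim}(1) is Kim's
argument in the form given in \cite{BL}, and Section~\ref{sec:amalg}
follows the plan of \cite[\S3]{BL}. The main new steps are
Lemma~\ref{lem:sat} and Propositions~\ref{prop:witness},
\ref{prop:ground} and~\ref{prop:finite}. Canonical bases are not treated.

\section{Homogeneous structures and dividing}

\subsection{Conventions}

Fix a strongly $\lambda$-homogeneous structure $M$. Thus two sequences
of length $<\lambda$ are conjugate under $\operatorname{Aut}(M)$ as soon
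as their corresponding finite subsequences are. Types are identified
with orbits. Let $\tau$ be $\aleph_0$ plus the number of orbits of
finite tuples. To avoid bookkeeping, $\lambda$ is taken to be strongly
inaccessible and greater than $\tau$; one could instead take $M$ to be a
proper class. All sets, tuples and index orders have size $<\lambda$,
and sets are enumerated when convenient.

We write $a\equiv_Cb$ when $a$ and $b$ are $C$-conjugate. A set $N$ is
\emph{$\mu$-saturated} if every type of a tuple of length $<\mu$ over a
subset of $N$ of size $<\mu$ is realized in $N$. Indiscernible sequences
are indexed by $\omega$ unless another order is named, and may be
constant. Given $(a_i)_{i\in X}$ and $Y\subset X$, put
$a_Y=(a_i)_{i\in Y}$ and $a_{<i}=(a_j)_{j<i}$. Let
$h(\mu)=\beth_{(2^\mu)^+}$. Two facts are used constantly
\cite[Lemmas 1.4 and 1.5]{BL}.

\begin{description}
\item[Extraction] If $\mu\geq\tau+|C|$, then for any sequence of
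$h(\mu)$ tuples of a fixed length $\leq\mu$ there is a $C$-indiscernible
sequence each of whose finite increasing subsequences is $C$-conjugate
to an increasing subsequence of the given one. A sequence is called
\emph{long} if it is long enough for the extraction at hand.
\item[Stretching] An infinite $C$-indiscernible sequence extends to a
$C$-indiscernible sequence on any larger linear order. Any infinite
$C$-indiscernible sequence with the same finite types over $C$ is called
a \emph{stretching} of it over $C$.
\end{description}

Write $a\eqL_Ca'$ if $a$ and $a'$ are joined by a finite path in which
any two consecutive terms lie on an infinite $C$-indiscernible sequence.
This is equality of Lascar strong types. If $a\eqL_Ca'$ and $b$ is
given, there is $b'$ with $ab\eqL_Ca'b'$
\cite[Lemmas 3.1, 3.3 and 3.6]{BL}.

\subsection{Dividing}

Write $a\ind_CB$ if $\tp(a/CB)$ does not divide over $C$. This means
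that for every infinite $C$-indiscernible sequence $(B_i)$ in
$\tp(B/C)$, of any order type, there is $a'$ with $a'B_i\equiv_CaB$ for
all $i$. Equivalently \cite[Lemma 2.1]{BL}, every $C$-indiscernible
sequence beginning with $B$ has a $CB$-conjugate that is
$Ca$-indiscernible. The relation is invariant, it passes to subsets on
either side, and $a\ind_CBD$ implies $a\ind_{CD}B$. These facts are used
without comment.

\begin{lemma}[Pairs Lemma]
If $a_j\ind_{Ca_{<j}}B$ for all $j<\delta$, then $a_{<\delta}\ind_CB$.
\end{lemma}

\begin{proof}
Let $J$ be $C$-indiscernible and begin with $B$. The hypothesis lets us
choose $a'_j$ inductively so that $a'_{\leq j}\equiv_{CB}a_{\leq j}$ and
$J$ is $Ca'_{\leq j}$-indiscernible. By homogeneity both conditions pass
to limits.
\end{proof}

\begin{lemma}[Lifting Lemma]
Suppose $d\ind_Ca$, and $J$ is a $C$-indiscernible sequence beginning
with some tuple $b$. Then there is $d'\equiv_{Ca}d$ such that a
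$Cb$-conjugate of $J$ is $Cd'$-indiscernible.
\end{lemma}

\begin{proof}
Stretch $J$ to a long sequence $(b_k)$ and choose $a_k$ with
$a_kb_k\equiv_Cab$. After extracting and stretching again we may assume
that $(a_kb_k)$ is $C$-indiscernible. There is $d^*$ with
$d^*a_k\equiv_Cda$ for all $k$. Extract a $Cd^*$-indiscernible sequence
from $(a_kb_k)$, and move its first term to $ab$ by an automorphism
fixing $C$.
\end{proof}

\subsection{Main definitions and results}

\begin{definition}
$M$ has \emph{local character} if there is an infinite $\kappa_0<\lambda$
such that for every element $a$ and set $A$ there is $C\subset A$ with
$|C|<\kappa_0$ and $a\ind_CA$. The type $\tp(a/C)$ is \emph{extendible}
if for every set $B$ there is $a'\equiv_Ca$ with $a'\ind_CB$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose $M$ has local character. There is $\theta<\lambda$ such that
every type over a $\theta$-saturated set, in any number of variables, is
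extendible. Moreover, if $C$ is any set and $\tp(a/C)$ is extendible,
the following hold for all sets $B$, $D$.
\begin{enumerate}[(1)]
\item (Symmetry) $a\ind_CB$ if and only if $B\ind_Ca$.
\item (Transitivity) $a\ind_CBD$ if and only if $a\ind_CB$ and
$a\ind_{CB}D$.
\item (Finite character) $a\ind_CB$ if and only if $a\ind_Cb$ for all
finite $b\subset B$.
\item (Extension) If $a\ind_CB$, there is $a'\eqL_{CB}a$ with
$a'\ind_CBD$.
\item (Type amalgamation) Suppose that $\tp(B_1/C)$ and $\tp(B_2/C)$ are
extendible, $B_1\ind_CB_2$, and for $i=1,2$ we have $a_i\eqL_Ca$ and
$a_i\ind_CB_i$. Then there is $a'$ with $a'\ind_CB_1B_2$ and
$a'\eqL_{CB_i}a_i$ for $i=1,2$.
\end{enumerate}
In particular, (1)--(5) hold without restriction when $C$ is
$\theta$-saturated.
\end{theorem}

The next definitions are those of \cite[\S2.1]{BL}, in the cases needed
here.

\begin{definition}
Let $\kappa$ be an infinite regular cardinal. A tuple or set is
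\emph{short} if it has size $<\kappa$. For short $a$ and $c$, say that
$a$ is \emph{free from $B$ over $c$} if $a\ind_cb$ for all short
$b\subset B$. The Bounded Dividing Property is the following condition.
\begin{description}
\item[$\B\kappa$] For every short $a$ and every set $A$ there is a short
$c\subset A$ such that $a$ is free from $A$ over $c$.
\end{description}
The type $\tp(a/c)$ is \emph{$\kappa$-extendible} if for every set $B$
some $c$-conjugate of $a$ is free from $B$ over $c$. A type is
\emph{large} if it has at least $\lambda$ realizations. The requirement
in \cite{BL} that every set be a $\kappa$-extension base includes the
following.
\begin{description}
\item[$(\mathbf{E}_\kappa)$] If $a,b,c$ are short, $a\ind_cb$, and
$\tp(a/cb)$ is large, then for every set $B$ some $cb$-conjugate of $a$
is free from $bB$ over $c$.
\end{description}
\end{definition}

\begin{theorem}\label{thm:short}
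Suppose $\B\kappa$ holds.
\begin{enumerate}[(a)]
\item If $(\mathbf{E}_\kappa)$ holds, then (1)--(5) of
Theorem~\ref{thm:main} hold for all short tuples and sets.
\item If $\kappa=\aleph_0$, then (1)--(5) hold for finite tuples and
sets, with ``extendible'' weakened to ``$\aleph_0$-extendible''. If $a$
is free over $c$ from a sufficiently saturated set containing $c$, then
$\tp(a/c)$ is $\aleph_0$-extendible.
\end{enumerate}
\end{theorem}

Part (a) gives Local Symmetry, Local Transitivity and Type Amalgamation
\cite[Lemmas 2.11, 2.12 and Theorem 3.8]{BL} without their Finite
Character axiom. That axiom is formally stronger than (3), since it also
restricts the parameters taken from the base. It is neither assumed nor
proved here. Both theorems are proved in Section~\ref{sec:exist}.

\begin{lemma}\label{lem:chain}
\begin{enumerate}[(1)]
\item Assume $\B\kappa$, and let $b$, $c$ and $a_i$ ($i<\kappa$) be
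short. Then $b\ind_{ca_{<i}}a_i$ for some $i$. If also
$a_{<i}\ind_ca_i$ for all $i$, then $b\ind_ca_i$ for some $i$.
\item Local character implies $\B\kappa$ for every regular
$\kappa\geq\kappa_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The tuple $b$ is free from $ca_{<\kappa}$ over a short subset, which
by regularity lies in some $ca_{<i}$. The second assertion follows by
the Pairs Lemma.

(2) Given a short $a=(a_j)$ and a set $A$, choose $C_j\subset A$ of size
$<\kappa_0$ with $a_j\ind_{C_ja_{<j}}A$. The union $C$ of the $C_j$ is
short, and $a\ind_CA$ by the Pairs Lemma.
\end{proof}

\section{Generic sequences}\label{sec:generic}

\begin{notation}
In this section and the next, $\B\kappa$ is assumed and the letters
$a,b,c,d,e,x,y$ denote short tuples.
\end{notation}

\subsection{Witnesses and generic sequences}

\begin{definition}
Let $I=(a_i)_{i<\omega}$ be $c$-indiscernible.
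\begin{enumerate}[(i)]
\item $I$ is a \emph{witness} over $c$ if $b\ind_ca_0$ whenever $I$ is
$cb$-indiscernible.
\item $I$ is \emph{generic} over $c$ if $a_0\ind_cb$ whenever $I$ is
$cb$-indiscernible.
\item A tuple is \emph{grounded} over $c$ if it begins a generic
sequence over $c$.
\end{enumerate}
\end{definition}

The term ``witness'' is borrowed from \cite{KU}. Properties (i) and (ii)
depend only on $\tp(I/c)$, so they pass to tails of $I$. A sequence that
is generic over $c$ and $cb$-indiscernible is clearly generic over $cb$.

\begin{lemma}\label{lem:kim}
Let $I$ be $c$-indiscernible, and let $(a_i)_{i<\kappa}$ be a stretching
of $I$ over $c$.
\begin{enumerate}[(1)]
\item If $a_{<i}\ind_ca_i$ for all $i<\kappa$, then $I$ is a witness
over $c$.
\item If $I$ is generic over $c$, then $a_{<i}\ind_ca_i$ for all
$i<\kappa$. Hence $I$ is a witness over $c$.
\item There is $e$ such that $I$ is generic over $ce$.
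\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $I$ is $cb$-indiscernible, take the stretching over $cb$ and
apply Lemma~\ref{lem:chain}(1).

(2) Let $j<i$. Insert $\omega$ new terms immediately after $a_j$. With
$a_j$ they form a $c$-conjugate of $I$ that is indiscernible over
$ca_{<j}a_i$. Thus $a_j\ind_ca_{<j}a_i$, and the Pairs Lemma applies.

(3) Let $a$ be the first term of $I$. If (3) fails, we can choose $b_i$
for $i<\kappa$ so that $I$ is $cb_{\leq i}$-indiscernible and
$a\nind_{cb_{<i}}b_i$. This contradicts Lemma~\ref{lem:chain}(1).
\end{proof}

\begin{lemma}\label{lem:half}
Let $a$ be grounded over $c$.
\begin{enumerate}[(1)]
\item If $b\ind_ca$, then $a\ind_cb$ and $a$ is grounded over $cb$.
\item If $b\ind_ca$, then for every set $B$ there is $a'\eqL_{cb}a$ free
from $bB$ over $c$.
\item If $b'\ind_ca$ for all finite $b'\subset b$, then $b\ind_ca$.
\end{enumerate}
\end{lemma}

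\begin{proof}
If $b\ind_ca$, then $a$ begins a sequence $I$ that is generic over $c$
and $cb$-indiscernible. This gives (1).

For (2), stretch $I$ over $cb$ to a long sequence, and from the terms
after $a$ extract a $cabB$-indiscernible sequence $I'$. Then $a$
followed by $I'$ is $cb$-indiscernible, and $I'$ is generic over $c$.
Let $a'$ be its first term.

We prove (3) by induction on $\mu=|b|$, which may be assumed infinite.
Write $b=(b_j)_{j<\mu}$. By induction $b_{\leq j}\ind_ca$, so $a$ begins
a generic sequence over $c$ that is $cb_{\leq j}$-indiscernible. This
sequence is generic over $cb_{<j}$, hence a witness over $cb_{<j}$. So
$b_j\ind_{cb_{<j}}a$ for all $j$, and the Pairs Lemma gives $b\ind_ca$.
\end{proof}

\subsection{Witnesses from free extensions}

Extraction preserves only the properties of finitely many terms at a
time. The next lemma shows that freeness from a saturated set is a
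property of this kind.

\begin{lemma}\label{lem:sat}
Let $N\supset c$ be $\kappa$-saturated. If every finite subtuple of $x$
is free from $N$ over $c$, then so is $x$.
\end{lemma}

\begin{proof}
Let $b\subset N$, and let $J$ be $c$-indiscernible and begin with $b$.
By Lemma~\ref{lem:kim}(3), $J$ is generic over some $ce$. Replacing $Je$
by a $cb$-conjugate, we may assume $e\subset N$. For finite
$x'\subset x$ we have $x'\ind_cbe$, hence $x'\ind_{ce}b$. Since $b$ is
grounded over $ce$, Lemma~\ref{lem:half}(3) gives $x\ind_{ce}b$. So a
$cb$-conjugate of $J$ is $cx$-indiscernible.
\end{proof}

\begin{proposition}\label{prop:witness}
Let $\nu=2^{\tau+\kappa}$ and $\theta_\kappa=h(\nu)^+$. Suppose
$N\supset cb$ is $\theta_\kappa$-saturated and $a$ is free from $N$ over
$c$. Then $a$ begins a $cb$-indiscernible witness over $c$. In
particular, $b\ind_ca$.
\end{proposition}

\begin{proof}
Every short set lies in a $\kappa$-saturated set of size $\leq\nu$. For
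$i<h(\nu)$ choose $a_i\subset N$ with $a_i\equiv_{cbN_{<i}}a$, and then
a $\kappa$-saturated $N_i$, enumerated in length $\nu$, with
$ca_i\subset N_i\subset N$. Each $a_j$ is free from $N_{<j}$ over $c$.
By the Pairs Lemma,
\begin{equation}\label{eq:free}
\text{$a_Y$ is free from $N_i$ over $c$ whenever $Y$ is finite and
$Y>i$.}
\end{equation}
Extract a $cb$-indiscernible sequence from $(a_iN_i)$ and stretch it to
the reverse of the order $\kappa$. Property \eqref{eq:free} concerns
finitely many terms at a time, so the new sequence has it. By
Lemma~\ref{lem:sat} it then holds for all short $Y>i$.

Reversing the order gives a $cb$-indiscernible sequence
$(a_i)_{i<\kappa}$ in $\tp(a/cb)$ with $a_{<i}\ind_ca_i$ for all $i$.
Apply Lemma~\ref{lem:kim}(1).
\end{proof}

In particular, every $\kappa$-extendible type has a witness.

\subsection{Symmetry and transitivity}

\begin{lemma}\label{lem:concat}
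Let $d=(a_\beta)_{\beta<\alpha}$, where $\alpha<\kappa$, each $a_\beta$
is grounded over $c$, and $a_{<\beta}\ind_ca_\beta$. Then $d$ is
grounded over $c$.
\end{lemma}

\begin{proof}
Given a set $B$, use Lemma~\ref{lem:half}(2) to choose successively
$a'_\beta$ free from $Ba'_{<\beta}$ over $c$, with
$a'_{\leq\beta}\equiv_ca_{\leq\beta}$. By the Pairs Lemma $a'_{<\alpha}$
is free from $B$ over $c$. So $\tp(d/c)$ is $\kappa$-extendible, and $d$
begins a witness $I$ over $c$.

Suppose $I$ is $cy$-indiscernible. Then $y\ind_cd$, so
$y\ind_{ca_{<\beta}}a_\beta$. The Pairs Lemma gives
$ya_{<\beta}\ind_ca_\beta$, and Lemma~\ref{lem:half}(1) gives
$a_\beta\ind_cya_{<\beta}$. By the Pairs Lemma again, $d\ind_cy$. Thus
$I$ is generic.
\end{proof}

\begin{theorem}\label{thm:ground}
Let $a$ be grounded over $c$.
\begin{enumerate}[(1)]
\item (Symmetry) $a\ind_cb$ if and only if $b\ind_ca$.
\item (Transitivity) $a\ind_cbd$ if and only if $a\ind_cb$ and
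$a\ind_{cb}d$.
\item (Finite character) $a\ind_cb$ if and only if $a\ind_cb'$ for all
finite $b'\subset b$.
\item (Extension) If $a\ind_cb$, then for every set $B$ there is
$a'\eqL_{cb}a$ free from $bB$ over $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) One direction is Lemma~\ref{lem:half}(1). Suppose $a\ind_cb$. We
construct $a_\alpha\equiv_{cb}a$, for $\alpha<\kappa$, with
$a_{<\alpha}\ind_ca_\alpha$. At stage $\alpha$, Lemma~\ref{lem:concat}
gives a generic sequence $J$ over $c$ beginning with $a_{<\alpha}$. By
the Lifting Lemma there is $a_\alpha\equiv_{cb}a$ such that a
$ca_{<\alpha}$-conjugate of $J$ is $ca_\alpha$-indiscernible. Then
$a_{<\alpha}\ind_ca_\alpha$, as required. By Lemma~\ref{lem:chain}(1),
$b\ind_ca_\alpha$ for some $\alpha$. Hence $b\ind_ca$.

(2) Suppose $a\ind_cb$ and $a\ind_{cb}d$. By (1), $b\ind_ca$, so $a$ is
grounded over $cb$. By (1) over $cb$, $d\ind_{cb}a$. The Pairs Lemma
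gives $bd\ind_ca$, and so $a\ind_cbd$. The converse is clear.

Parts (3) and (4) follow from (1) and Lemma~\ref{lem:half}.
\end{proof}

\section{Type amalgamation}\label{sec:amalg}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:amalg}
Let $a_1,a_2,b_1,b_2$ be grounded over $c$. Suppose $b_1\ind_cb_2$,
$a_1\eqL_ca_2$, and $a_i\ind_cb_i$ for $i=1,2$. Then there is $a$ with
$a\ind_cb_1b_2$ and $a\eqL_{cb_i}a_i$ for $i=1,2$.
\end{theorem}

Two lemmas are needed. They correspond to Lemma 3.11 of \cite{BL} and to
the claim in Lemma 3.12 there.

\begin{lemma}\label{lem:cc}
Let $a$ be grounded over $c$, let $J=(b_j)$ be $c$-indiscernible, and
suppose $a\ind_cb_0$. Then there is $a'$ with $a'\ind_cb_0b_1$ and
$a'b_0\equiv_ca'b_1\equiv_cab_0$.
\end{lemma}

\begin{proof}
Let $J$ be generic over $ce$. By Extension choose $a'\equiv_{cb_0}a$
with $a'\ind_ceb_0$. Since $a'\ind_{ce}b_0$, we may move $a'$ over
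$ceb_0$ so that $J$ is $cea'$-indiscernible. Genericity gives
$b_0\ind_{ce}a'$ and $b_1\ind_{ce}b_0a'$, and Symmetry gives
$e\ind_ca'$. By the Pairs Lemma $eb_0b_1\ind_ca'$. Apply Symmetry again.
\end{proof}

\begin{lemma}\label{lem:shift}
Suppose $d$ and $d'$ lie on an infinite $c$-indiscernible sequence and
$b\ind_cdd'$. Then there is a $c$-indiscernible sequence $(b_id_i)$ with
$b_0d_0\equiv_cbd$ and $b_0d_1\equiv_cbd'$.
\end{lemma}

\begin{proof}
We may assume $d\neq d'$ and, reversing the order if necessary, that $d$
precedes $d'$. Let $(d_i)_{i<\mu}$ be a long stretching of the sequence.
Let $W$ be a linear order containing copies of $\mu$ and of its reverse.
Take a second stretching indexed by $W^*+W$, where
$W^*=\{-w:w\in W\}$ has the reverse order.

The pairs $d_{-w}d_w$ form a $c$-indiscernible sequence in $\tp(dd'/c)$.
So there is $b'$ with $b'd_{-w}\equiv_cbd$ and $b'd_w\equiv_cbd'$ for
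all $w$. For each $k<\mu$, the order $\mu$ embeds in $W^*+W$ with
exactly the elements $i\leq k$ going into $W^*$. Hence there is $b_k$
with $b_kd_i\equiv_cbd$ for $i\leq k$ and $b_kd_i\equiv_cbd'$ for $i>k$.
Extract from $(b_kd_k)_{k<\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalg}]
We first find $a\ind_cb_1b_2$ with $a\equiv_{cb_i}a_i$ for $i=1,2$. Let
$R(x,y)$ say that there is $a\ind_cxy$ with $ax\equiv_ca_1b_1$ and
$ay\equiv_ca_2b_2$. This relation is invariant over $c$. By
Lemma~\ref{lem:cc}, if $(x_iy_i)$ is $c$-indiscernible then $R(x_0,y_0)$
implies $R(x_0,y_1)$.

Choose $d$ with $a_1d\eqL_ca_2b_2$. Then $d\ind_ca_1$. By Extension we
may replace $d$ by a tuple with the same Lascar strong type over $ca_1$
so that $d\ind_ca_1b_1b_2$. By Symmetry and the Pairs Lemma,
$a_1\ind_cb_1d$ and $b_1\ind_cb_2d$. The first of these gives
$R(b_1,d)$.

Let $d=d_0,\dots,d_n=b_2$ be a path showing that $d\eqL_cb_2$. By
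Extension for $b_1$, we may move the path over $cdb_2$ so that
$b_1\ind_cd_0\dots d_n$. Lemma~\ref{lem:shift} and the first paragraph
show that $R(b_1,d_k)$ implies $R(b_1,d_{k+1})$. Hence $R(b_1,b_2)$.

It remains to control the Lascar strong types. By Extension choose
$e_2\eqL_{cb_2}a_2$ with $e_2\ind_cb_1b_2$, and then $e_1\eqL_{cb_1}a_1$
with $e_1\ind_cb_1b_2e_2$. By Lemma~\ref{lem:concat} each $b_ie_i$ is
grounded over $c$. By Symmetry and the Pairs Lemma,
$b_1e_1\ind_cb_2e_2$.

Let $a'_i$ be the second term of a $cb_i$-indiscernible generic sequence
over $c$ that begins with $e_i$. Then $a'_i\ind_cb_ie_i$ and
$a'_1\eqL_ca'_2$. The first part of the proof gives $a\ind_cb_1e_1b_2e_2$
with $a\equiv_{cb_ie_i}a'_i$ for $i=1,2$. So $e_i$ and $a$ begin a
$cb_i$-indiscernible sequence, and $a\eqL_{cb_i}e_i\eqL_{cb_i}a_i$.
\end{proof}

\section{Existence of generic sequences}\label{sec:exist}

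\subsection{Under local character}

In this subsection $M$ has local character. By Lemma~\ref{lem:chain}(2),
Sections~\ref{sec:generic} and~\ref{sec:amalg} apply to every regular
cardinal $\kappa\geq\kappa_0$. Since several cardinals are used, we
write $\kappa$-short, $\kappa$-free, $\kappa$-generic and
$\kappa$-grounded.

\begin{proposition}\label{prop:ground}
Let $\kappa\geq\kappa_0$ be regular and let $a,c$ be $\kappa$-short. If
$\tp(a/c)$ is extendible, then $a$ is $\kappa$-grounded over $c$.
\end{proposition}

\begin{proof}
Let $\mu=h(\tau+\kappa)$ and $\chi=\mu^+$.

\begin{claim}
There is a $c$-indiscernible sequence $I$ in $\tp(a/c)$ such that, in
every stretching of $I$ over $c$,
\begin{equation}\label{eq:block}
a_Z\ind_ca_Y\quad\text{whenever $Y<Z$ and $|Y|,|Z|\leq\kappa$.}
\end{equation}
\end{claim}

Let $N\supset ca$ be $\theta_\chi$-saturated. By extendibility there is
a long sequence $(a_iN_i)$ of $c$-conjugates of $aN$ with
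$a_j\ind_cN_{<j}$. By the Pairs Lemma, $a_Y\ind_cN_i$ for finite $Y>i$.
Extract a $c$-indiscernible sequence from $(a_iN_i)$ and consider any
stretching of it. If $Y>i$ and $|Y|\leq\mu$, then $a_Y$ is $\chi$-free
from $N_i$ over $c$ by Lemma~\ref{lem:sat}. So $a_i\ind_ca_Y$ by
Proposition~\ref{prop:witness}.

Discard the $N_i$ and reverse the order. This gives $I$ such that, in
every stretching, $a_i\ind_ca_Y$ whenever $Y<i$ and $|Y|\leq\mu$.

Now let $Y<Z$ be as in \eqref{eq:block}, and let $L$ be
$c$-indiscernible and begin with $a_Y$. Stretch so that there is a set
$W>Y$ of order type $\mu$. By the Pairs Lemma $a_W\ind_ca_Y$, so after
moving $L$ over $ca_Y$ we may assume that $L$ is $ca_W$-indiscernible.
Extract a $cL$-indiscernible sequence from $a_W$, and stretch it to a
sequence $a'_Z$ indexed by $Z$. Then $a'_Z\equiv_{ca_Y}a_Z$ and $L$ is
$ca'_Z$-indiscernible. This proves the claim.

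We show that $I$ is $\kappa$-generic over $c$. Suppose $b$ is
$\kappa$-short and $I$ is $cb$-indiscernible. Let $J$ be
$c$-indiscernible and begin with $b$. Extend $I$ to a
$cb$-indiscernible sequence $\bar a=(a_i)_{i<\kappa}$. By
Lemma~\ref{lem:kim}(3) there is a $\kappa$-short $e$ such that $I$ is
$\kappa$-generic over $ce$. Moving $e$ over $cI$, we may assume that
$\bar a$ is $ce$-indiscernible.

Next, $e\ind_c\bar a$. To see this, stretch $\bar a$ over $ce$ to a
sequence made of blocks $\bar a^\beta$, for $\beta<\kappa^+$, each of
order type $\kappa$ and each placed to the left of the earlier blocks.
By \eqref{eq:block}, $\bar a^{<\beta}\ind_c\bar a^\beta$.
Lemma~\ref{lem:chain}(1), applied to $\kappa^+$, gives
$e\ind_c\bar a^\beta$ for some $\beta$, and
$\bar a^\beta\equiv_{ce}\bar a$.

By the Lifting Lemma there is $e'\equiv_{c\bar a}e$ such that a
$cb$-conjugate $J'$ of $J$ is $ce'$-indiscernible. Since $I$ is
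$\kappa$-generic over $ce'$, Lemma~\ref{lem:kim}(2) gives
$a_{<i}\ind_{ce'}a_i$ for all $i<\kappa$. By Lemma~\ref{lem:chain}(1),
$b\ind_{ce'}a_i$ for some $i$. Then $a_i\ind_{ce'}b$ by
Lemma~\ref{lem:half}(1). So a $cb$-conjugate of $J'$ is
$ca_i$-indiscernible. As $a_i\equiv_{cb}a_0$ and $J$ was arbitrary,
$a_0\ind_cb$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $\tp(a'/C)$ is extendible for every finite $a'\subset a$, then
$\tp(a/C)$ is extendible.
\end{proposition}

\begin{proof}
The proof is by induction on $\mu=|a|$, which may be assumed infinite.
Write $a=(a_j)_{j<\mu}$. By induction, every proper initial segment of
$a$ has extendible type over $C$.

Given a set $B$, choose a regular $\kappa\geq\kappa_0$ for which $aBC$
is $\kappa$-short. Then choose a $\kappa$-saturated $N\supset BC$ and a
regular $\chi>|N|+\kappa$. By Lemma~\ref{lem:sat} it suffices to find
$a^*\equiv_Ca$ all of whose finite subtuples are $\kappa$-free from $N$
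over $C$. We build $a^*$ one term at a time. There is nothing to do at
limit stages.

Suppose $a^*_{<j}$ has been found. By Lemma~\ref{lem:sat},
$a^*_{<j}\ind_Cb$ for all finite $b\subset N$. By
Proposition~\ref{prop:ground}, both $a_{<j}$ and $a_{\leq j}$ are
$\chi$-grounded over $C$. So $N\ind_Ca^*_{<j}$ by parts (3) and (1) of
Theorem~\ref{thm:ground}.

Choose $x$ with $a^*_{<j}x\equiv_Ca_{\leq j}$, and a $\chi$-generic
sequence over $C$ beginning with $a^*_{<j}x$. The Lifting Lemma, applied
to this sequence, gives $N'\equiv_{Ca^*_{<j}}N$ with
$a^*_{<j}x\ind_CN'$. Let $a^*_j$ be the image of $x$ under an
automorphism that fixes $Ca^*_{<j}$ and takes $N'$ to $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1)--(5), choose a regular $\kappa\geq\kappa_0$ for which all the
sets and tuples involved are $\kappa$-short. Then apply
Proposition~\ref{prop:ground} and Theorems~\ref{thm:ground}
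and~\ref{thm:amalg}.

There are fewer than $\lambda$ orbits of pairs $(a,C)$ with $a$ finite
and $|C|<\kappa_0$. For a representative of each orbit on which
$\tp(a/C)$ is not extendible, fix a set $B$ such that no
$a'\equiv_Ca$ satisfies $a'\ind_CB$. Let $\theta<\lambda$ exceed
$\kappa_0$ and the sizes of all these sets.

Let $N$ be $\theta$-saturated and let $a$ be finite. As in
Lemma~\ref{lem:chain}(2), there is $C\subset N$ with $|C|<\kappa_0$ and
$a\ind_CN$. Every set of size $<\theta$ has a $C$-conjugate inside $N$,
so $\tp(a/C)$ is extendible. By (4), for every set $D$ there is
$a'\equiv_Na$ with $a'\ind_CND$, and hence $a'\ind_ND$. Thus $\tp(a/N)$
is extendible. Proposition~\ref{prop:finite} extends this to tuples of
any length.
\end{proof}

\subsection{Under bounded dividing}

\begin{proof}[Proof of Theorem~\ref{thm:short}(a)]
By Theorems~\ref{thm:ground} and~\ref{thm:amalg} it is enough to show
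that every short $a$ is grounded over every short $c$. If $\tp(a/c)$ is
not large, then $a\ind_cb$ for all $b$ \cite[Lemma 2.6]{BL}, and the
constant sequence is generic.

Otherwise $\tp(a/c)$ is $\kappa$-extendible by $(\mathbf{E}_\kappa)$, so
$a$ begins a witness $I=(a_i)$ over $c$. This sequence is not constant,
since $a\nind_ca$ for a large type. Suppose $I$ is $cb$-indiscernible.
Applying the definition of a witness to $(a_i)_{i\geq1}$ gives
$b\ind_ca_1$ and $a_0\ind_ca_1$.

If $\tp(b/ca_1)$ is large, then $(\mathbf{E}_\kappa)$ and
Proposition~\ref{prop:witness} give $a_1\ind_cb$. If it is not large,
let $S$ be the union of its realizations. The type $\tp(a_0/ca_1)$ is
large by stretching, so some $ca_1$-conjugate of $a_0$ is free from $S$
over $c$. Since $S$ is invariant over $ca_1$, the same is true of $a_0$.
In either case $a_0\ind_cb$, so $I$ is generic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}(b)]
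Let $\kappa=\aleph_0$. By Proposition~\ref{prop:witness},
Lemma~\ref{lem:half}(2), and Theorems~\ref{thm:ground}
and~\ref{thm:amalg}, it is enough to show that every witness over $c$ is
generic.

Suppose the witness $I$ begins with $a$ and is $cb$-indiscernible, but
$a\nind_cb$. Let $J$ be a $c$-indiscernible sequence beginning with $b$
such that no $cb$-conjugate of $J$ is $ca$-indiscernible.

\begin{claim}
If $d$ is finite and $d\ind_ca$, there is a finite $b'$ with
$a\nind_{cd}b'$ and $db'\ind_ca$.
\end{claim}

Given a set $P\supset c$, extraction gives a $P$-indiscernible
$J^*\equiv_cJ$, with first term $b^*$. A second extraction gives a
$Pb^*$-indiscernible $I^*$ with $b^*I^*\equiv_cbI$. Repeat this along a
long sequence, letting $P$ contain all earlier choices, and extract once
more. The result is a $c$-indiscernible sequence $(J_nI_n)_{n<\omega}$
with the following property. Let $b_n$ and $a_n$ be the first terms of
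$J_n$ and $I_n$, and put $P_n=ca_{<n}b_{<n}$. Then $J_n\equiv_cJ$ is
$P_n$-indiscernible, $I_n$ is $P_nb_n$-indiscernible, and
$b_nI_n\equiv_cbI$.

Since $d\ind_ca$, there is $d^*$ with $d^*a_n\equiv_cda$ for all $n$. By
Lemma~\ref{lem:chain}(1), $d^*\ind_{P_n}a_nb_n$ for some $n$. From
$d^*\ind_{P_n}b_n$, a $cb_n$-conjugate of $J_n$ is $cd^*$-indiscernible.
So $a_n\nind_{cd^*}b_n$ by the choice of $J$. From
$d^*\ind_{P_nb_n}a_n$, a $ca_n$-conjugate of the witness $I_n$ is
$cd^*b_n$-indiscernible. So $d^*b_n\ind_ca_n$. Moving $d^*a_n$ to $da$
over $c$ proves the claim.

Starting from $d=\emptyset$, the claim produces $b'_n$ with
$a\nind_{cb'_{<n}}b'_n$ for all $n<\omega$. This contradicts
Lemma~\ref{lem:chain}(1).
\end{proof}

\begin{remark}
Two questions remain open. I do not know whether
Theorem~\ref{thm:short}(b) holds for uncountable $\kappa$. The proof of
Proposition~\ref{prop:ground} uses bounded dividing at cardinals above
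$\kappa$. Also, the proof of Theorem~\ref{thm:main} gives no explicit
value for $\theta$, and I do not know whether the weaker saturation used
in the stable case \cite{HS} is enough.
\end{remark}

\section{Examples}

\subsection{Lines in a tree}\label{sec:tree}

This example shows that extendibility cannot be dropped from
Theorem~\ref{thm:main}. It is a variation on Shelah's example in
\cite[\S6.1]{BL}.

Let $V$ be a set of \emph{vertices} with a function $s\colon V\to V$.
Assume that $s$ has no cycles, that every fibre has size $\lambda$, and
that any $u,v\in V$ satisfy $s^m(u)=s^n(v)$ for some $m,n$. Think of
$s(v)$ as the parent of $v$. A \emph{line} is a set
$\{v_n:n\in\mathbb{Z}\}$ with $s(v_n)=v_{n+1}$. Let $M$ consist of the
vertices and all the lines, with $s$ and membership. Two distinct lines
have a lowest common vertex.

\begin{proposition}
$M$ is strongly $\lambda$-homogeneous and has local character. Over
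$\emptyset$, symmetry, transitivity and type amalgamation all fail.
\end{proposition}

\begin{proof}
For $A\subset M$, let $T(A)$ be the closure under $s$ of the vertices
that belong to $A$ or lie on a line in $A$. Any isomorphism between
$s$-closed sets of size $<\lambda$ extends to an automorphism of $M$.

If $|A|\geq2$, then $A$ contains a vertex or two lines, so an
automorphism fixing $A$ fixes some vertex. It then fixes $T(A)$
pointwise, since it acts on each line in $A$ by a shift. Consequently,
if two tuples with at least two distinct entries have conjugate finite
subtuples, the induced isomorphisms of the sets $T(\cdot)$ are unique
and cohere. This proves homogeneity.

For local character, let $a\in M$ and $|B|\geq2$. Choose a countable
$C\subset B$ with $|C|\geq2$ and $T(a)\cap T(B)\subset T(C)$. If
$T(a)\subset T(C)$, then $a$ is fixed over $C$, and $a\ind_CB$.
Otherwise let $u$ be the lowest vertex of $T(a)\cap T(C)$. Given
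$C$-conjugates $B_i$ of $B$, take a copy $a'$ of $a$ attached to $u$
through a child of $u$ that lies in no $T(B_i)$. Then $a'B_i\equiv_CaB$
for all $i$, so again $a\ind_CB$.

\emph{Symmetry.} Let the vertex $v$ lie on the line $\ell$. All such
pairs are conjugate. No line contains two siblings, so $\ell\nind v$.

On the other hand, any indiscernible sequence of lines has a common
vertex. Indeed, suppose it is not constant, and stretch it to
$(\ell_i)_{i<\omega_1}$. For $i>0$ let $w_i$ be the lowest common vertex
of $\ell_0$ and $\ell_i$. Since $\ell_0$ is countable, two of the $w_i$
coincide, and then all do. Hence $v\ind\ell$.

\emph{Transitivity.} The vertex $v$ has only countably many conjugates
over $\ell$, so $v\ind_\ell v$. We also have $v\ind\ell$. But
$v\nind\ell v$.

\emph{Amalgamation.} Let $\ell_1\neq\ell_2$ have lowest common vertex
$w$. All pairs of distinct lines are conjugate, so $\ell_1\ind\ell_2$.
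Also $w\ind\ell_1$ and $w\ind\ell_2$. However, no vertex $u$ satisfies
$u\ind\ell_1\ell_2$. For if $s^m(u)=s^n(w)$, then $\tp(u/\ell_1\ell_2)$
divides along an indiscernible sequence of conjugates of $\ell_1\ell_2$
in which the images of $s^n(w)$ are distinct.
\end{proof}

\subsection{Colored triples}\label{sec:colors}

This example shows that the bound on the size of the base in the Type
Amalgamation Theorem of \cite{BL} cannot be removed under the hypotheses
of that paper. It is modeled on the generic triangle-free graph.

Consider structures with two sorts $P$ and $Q$ that carry a color
$f(p,xy)\in\omega$ for each $p\in P$ and each two-element set
$\{x,y\}\subset Q$, and a color $g(xyz)\in\omega$ for each three-element
subset of $Q$. Each color is named by a relation, and we require
\begin{equation}\label{eq:color}
g(xyz)\geq\min\{f(p,xy),\,f(p,xz),\,f(p,yz)\}\quad\text{for all }p\in P.
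\end{equation}
Two such structures can be amalgamated disjointly over a common
substructure by giving every new triple the color $0$, because a
quadruple $pxyz$ contained in neither involves a new value of $f$. Let
$M$ be the homogeneous universal structure of size $\lambda$ in this
class.

\begin{proposition}
$M$ is supersimple in the sense of \cite{BL}. Type amalgamation for
$\aleph_0$-freeness fails over every set that contains infinitely many
elements of $P$, and $M$ does not have local character.
\end{proposition}

\begin{proof}
Let $a,b$ be finite and put $c=a\cap b$. Let $(b_i)$ be
$c$-indiscernible in $\tp(b/c)$. The $b_i$ form a $\Delta$-system, and
only finitely many colors occur on their union $U$. Adjoin $a'$ to $U$
with $a'b_i\equiv_cab$ for all $i$. Let each remaining value of $f$ be
$0$, and let each remaining value of $g$ exceed all colors on $U$ and on
$ab$. A quadruple that lies neither in $U$ nor in any $a'b_i$ contains a
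newly colored triple, so \eqref{eq:color} holds. Thus $a\ind_cb$.

It follows that $A$ is $\aleph_0$-free from $B$ over $C$, in the sense
of \cite[Definition 2.2]{BL}, exactly when $A\cap B\subset C$. Bounded
dividing is now clear, and free extensions exist by disjoint
amalgamation. So $M$ is supersimple.

Let $C$ contain distinct elements $p_n\in P$, for $n<\omega$. Adjoin new
points $a_1,b_1,b_2,a_2$ of sort $Q$ with
\[
f(p_n,a_1b_1)=f(p_n,b_1b_2)=f(p_n,b_2a_2)=n,
\]
and with all other new colors $0$. Then $a_1\eqL_Ca_2$, and the four
points are pairwise $\aleph_0$-free over $C$. A common realization $a$
of $\tp(a_1/Cb_1)$ and $\tp(a_2/Cb_2)$ would have $g(ab_1b_2)\geq n$ for
all $n$, which is impossible.

Finally, given an infinite $\kappa_0$, let $A$ consist of
$b_\alpha,b'_\alpha\in Q$ and $p_{\alpha n}\in P$, for $\alpha<\kappa_0$
and $n<\omega$. Take $a\in Q$ with
$f(p_{\alpha n},ab_\alpha)=f(p_{\alpha n},ab'_\alpha)=n$, all other
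colors on $Aa$ being $0$. Over $A\setminus\{b_\alpha,b'_\alpha\}$ there
is an indiscernible sequence $(b^kb'^k)$ of conjugates of
$b_\alpha b'_\alpha$ with $f(p_{\alpha n},b^kb'^l)=n$ for $k\neq l$. By
\eqref{eq:color}, $\tp(a/A)$ divides along it. Hence $\tp(a/A)$ divides
over every subset of $A$ of size $<\kappa_0$.
\end{proof}

\end{document}
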